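\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\cO{\mathcal O}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\title[Observability of Baouendi-Grushin-type equations]{Observability of Baouendi-Grushin-type equations from arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $\Delta_\gamma=\partial_x^2+|x|^{2\gamma}\partial_y^2$ on a finite cylinder. For all real $\gamma>0$, $s\geq1$ and $T>0$, we characterize the open sets from which the equation $i\partial_tu-(-\Delta_\gamma)^su=0$ is observable in time $T$. They are those which have positive density in the boxes of width $r$ and height $\mu_0^sTr^{\gamma+1-2s}$ along the line $x=0$, where $\mu_0$ is the lowest eigenvalue of $-\partial_x^2+|x|^{2\gamma}$ on $\R$. This yields the exact minimal time in the critical case $2s=\gamma+1$, and a characterization of the corresponding resolvent estimates. We also show that the criterion does not extend to measurable sets.
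\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivation}
Solutions of a Schr\"odinger equation driven by a sub-Laplacian can travel slowly in the directions where the operator degenerates. This paper determines, for a standard family of models, which regions detect them and how long this takes.

Let $M=(-1,1)_x\times\T_y$ with $\T=\R/2\pi\Z$, let $\gamma>0$, and let $\Delta_\gamma=\partial_x^2+|x|^{2\gamma}\partial_y^2$ be given its Dirichlet (Friedrichs) realization. For $s>0$, the equation
\begin{equation}\label{e:schr}
i\partial_tu-(-\Delta_\gamma)^su=0,\qquad u_{|t=0}=u_0\in L^2(M),
\end{equation}
is called observable from $\omega\subset M$ in time $T$ if there is $C>0$ such that
\begin{equation*}
\|u_0\|_{L^2(M)}^2\leq C\int_0^T\|u(t)\|^2_{L^2(\omega)}\,dt\qquad\text{for all }u_0\in L^2(M).
\end{equation*}
By duality, this is equivalent to exact controllability from $\omega$ in time $T$.

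Burq and Sun \cite{BS} treated the case $\gamma=s=1$ when $\omega$ is a union of horizontal strips $(-1,1)\times I$. They found the minimal time, and asked whether their result persists when $\omega$ is only a neighborhood of a segment of the singular line $\{x=0\}$. For $\gamma\geq1$ and $\omega$ containing a horizontal strip, Letrouit and Sun \cite{LS} proved the resolvent estimate \eqref{e:res} below with $p=\gamma+1$. For strips and integer $s$, they showed that observability holds in any time if $2s>\gamma+1$, only in large time if $2s=\gamma+1$, and never if $2s<\gamma+1$. They left open the value of the minimal time, non-integer $s$, and the range $\gamma<1$.

Among later works, Arnaiz and Sun \cite{AS} obtained sharp resolvent estimates for damped waves in step two, under geometric control conditions or for dampings depending only on $y$. Harakeh and Hillairet \cite{HH} studied the control of eigenfunctions from strips. For the heat equation, conditions on the density of $\omega$ near $\{x=0\}$ appear in the work of Huang, Wang and Yu \cite{HWY}.

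\subsection{Main results}
We identify $\omega$ with its periodic lift to $(-1,1)\times\R$.

\begin{definition}
Let $a\in\R$ and $L>0$. The set $\omega$ is $(a,L)$-thick if there is $\delta>0$ such that
\begin{equation}\label{e:thick}
|\omega\cap((-r,r)\times I)|\geq\delta r|I|
\end{equation}
for all sufficiently small $r>0$ and all intervals $I\subset\R$ of length $Lr^a$.
\end{definition}

After decreasing $\delta$, \eqref{e:thick} then holds whenever $|I|\geq\min(2\pi,Lr^a)$. If $a<0$, or if $a=0$ and $L\geq2\pi$, thickness just means that
\begin{equation}\label{e:dens}
\liminf_{r\to0}\ r^{-1}|\omega\cap\{|x|<r\}|>0.
\end{equation}
If $a>0$, thickness does not depend on $L$, as one sees by replacing $r$ with a fixed multiple of $r$. If $a=0$, the admissible $L$ form an open half-line, possibly empty, since shortening $I$ by $\eps$ removes a measure at most $2r\eps$.

Our first result concerns resolvent estimates.

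\begin{thm}\label{t:res}
Let $\gamma>0$, $p\geq2$, and let $\omega\subset M$ be open and non-empty. The estimate
\begin{equation}\label{e:res}
\|v\|_{L^2(M)}\leq C\big(\|v\|_{L^2(\omega)}+h^{-p}\|(h^2\Delta_\gamma+1)v\|_{L^2(M)}\big),\qquad v\in D(\Delta_\gamma),
\end{equation}
holds for some $C$ and all small $h>0$ if and only if $\omega$ is $(\gamma+1-p,2\pi)$-thick. In particular, it holds with $p=\max(2,\gamma+1)$ if and only if \eqref{e:dens} holds.
\end{thm}

\begin{remark}
Condition \eqref{e:dens} is satisfied by every open set which meets $\{x=0\}$. If $\omega$ misses a horizontal strip, the exponent $\max(2,\gamma+1)$ cannot be lowered (see Section \ref{s:cons}).
\end{remark}

Let $\mu_0<\mu_1<\dots$ be the eigenvalues of $-\partial_x^2+|x|^{2\gamma}$ on $L^2(\R)$. Our main result is the following.

\begin{thm}\label{t:obs}
Let $\gamma>0$, $s\geq1$ and $T>0$ be real numbers, and let $\omega\subset M$ be open. Then \eqref{e:schr} is observable from $\omega$ in time $T$ if and only if $\omega$ is $(\gamma+1-2s,\mu_0^sT)$-thick.
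\end{thm}

For rectangles, and in particular for the strips of \cite{LS}, we obtain the answer for all values of the parameters.

\begin{cor}\label{c:rect}
Let $\gamma,s>0$ and $\omega=(-\varrho,\varrho)\times I$, where $0<\varrho\leq1$ and $I$ is an open arc with $0<|I|<2\pi$.
\begin{enumerate}
\item If $s\geq1$ and $2s>\gamma+1$, then \eqref{e:schr} is observable in every time $T>0$.
\item If $s\geq1$ and $2s=\gamma+1$, it is observable in time $T$ if and only if $T>(2\pi-|I|)/\mu_0^s$.
\item In all other cases, it is not observable in any time.
\end{enumerate}
\end{cor}

Some comments are in order.
\begin{itemize}
\item For $\gamma=s=1$ we have $\mu_0=1$, so Point (2) answers the question of Burq and Sun positively. As in \cite{BS}, observability fails at the minimal time itself. The inequality $T_0\geq T_{\inf}$ in \cite[Theorem 2]{LS} should therefore be strict.
\item The corollary confirms the expectation of \cite{LS} that, for $\gamma\geq1$, their trichotomy extends to all $s>0$. For $\gamma<1$ the picture changes: the threshold is $s=1$, and there is no positive minimal time.
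\item Theorem \ref{t:obs} also has content when $2s<\gamma+1$. For instance, the set $\{\dist(y,2\pi\Z)>|x|^\alpha\}$, $\alpha>0$, is then an observation set, in any time, exactly when $\alpha\geq\gamma+1-2s$.
\item For $s<1$, closed geodesics create further obstructions, and we do not attempt to classify all open sets.
\end{itemize}

On the flat two-dimensional torus, the Schr\"odinger equation is observable from any set of positive measure \cite{BZ19}. This suggests that Theorems \ref{t:res} and \ref{t:obs} might hold for measurable $\omega$. They do not.

\begin{thm}\label{t:meas}
For all $\gamma$ in a dense $G_\delta$ subset of $(\frac12,1)$ and all $\eps>0$, there is a relatively closed set $\omega\subset M$ with the following properties. Every slice $\{y\in\T:(x,y)\in\omega\}$ has measure at least $2\pi-\eps$, so \eqref{e:dens} holds. Yet \eqref{e:res} fails for $p=2$, and \eqref{e:schr} with $s=1$ is not observable from $\omega$ in any time.
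\end{thm}

We do not know whether such a set exists for $\gamma=1$.

\subsection{Comments and sketch of proof}
A packet of ground states of width $r$ has vertical frequency about $r^{-\gamma-1}$, and it moves along $\{x=0\}$ with speed $\frac{2s}{\gamma+1}\mu_0^sr^{\gamma+1-2s}$. Such packets, already used in \cite{BS,LS}, show that thickness is necessary.

To prove sufficiency we work with the joint spectrum of $\Delta_\gamma$ and $D_y=\frac1i\partial_y$. No Hamiltonian flow is involved, so the low regularity of $|x|^{2\gamma}$ for $\gamma<1$ is not an obstacle. At energy $\lambda^2$ we distinguish two regimes.
\begin{itemize}
\item In the compact regime $|D_y|\lesssim\lambda$, the joint spectrum is sparse, and a Kahane-type inequality in $(t,y)$ applies for each fixed $x$. This is the strategy of Jaffard \cite{J,K} for the torus.
\item In the degenerate regime $|D_y|\gg\lambda$, we see $\omega$ at small scales, where we know only its density. An argument of Logvinenko--Sereda type \cite{LSe} isolates one scale. Low modes are then transported vertically. For high modes we combine Zygmund's argument for lattice points on a convex curve \cite{Z} with a variant of Nazarov's method of spreading smallness by translations \cite{N}.
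\end{itemize}

Section \ref{s:spec} contains the spectral estimates. The two implications of Theorem \ref{t:obs} are proved in Sections \ref{s:obs} and \ref{s:non}, and the latter section also derives Theorem \ref{t:res} and Corollary \ref{c:rect}. Theorem \ref{t:meas} is proved in Section \ref{s:meas}.

\section{Spectral estimates}\label{s:spec}

We set $P=-\Delta_\gamma$, $H=P^s$ and $a=\gamma+1-2s$. Let $\lambda_{m,n}^2$, $m\geq0$, be the Dirichlet eigenvalues of $-\partial_x^2+n^2|x|^{2\gamma}$ on $(-1,1)$, in increasing order. The real normalized eigenfunction $\varphi_{m,n}$ has $m$ zeros and parity $(-1)^m$. The \emph{modes} $\varphi_{m,n}(x)e^{iny}$, $n\in\Z$, form an orthogonal basis of eigenfunctions of $P$. Let $\phi_m$ be the real normalized eigenfunction on $\R$ associated with $\mu_m$, and put
\[
\phi_m^n(x)=|n|^{\frac1{2(\gamma+1)}}\phi_m(|n|^{\frac1{\gamma+1}}x).
\]

For $\lambda>0$ and real $n$ we write
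\[
q(x)=\lambda^2-n^2|x|^{2\gamma},\qquad S(x)=\int_0^x\sqrt q,\qquad\eta=\frac{|n|}\lambda,
\]
\[
x_+=\eta^{-1/\gamma}\in(0,\infty],\qquad x_*=\min(1,x_+),\qquad\Lambda=\lambda x_+.
\]
For a mode, these quantities are evaluated at $\lambda=\lambda_{m,n}$. The min-max principle gives $\lambda_{m,n}^2\geq\mu_m|n|^{2/(\gamma+1)}$, that is,
\begin{equation}\label{e:minmax}
\Lambda\geq\mu_m^{(\gamma+1)/(2\gamma)}.
\end{equation}
The constants in this section are locally uniform in $\gamma$.

\subsection{Elliptic estimates and transport}

\begin{lemma}\label{l:ell}
\textup{(1)} If $\varrho\geq4x_+$, then $\int_{|x|>\varrho}\varphi_{m,n}^2\leq e^{-c|n|\varrho^{\gamma+1}}$.

\textup{(2)} For fixed $m$ and $n\to+\infty$, we have $\lambda_{m,n}^2=\mu_mn^{2/(\gamma+1)}+O(e^{-cn})$. With a suitable choice of sign, $\|\varphi_{m,n}-\phi_m^n\|_{L^2}\to0$.
\end{lemma}

\begin{proof}
For $x\geq\varrho/2$ we have $-q\gtrsim n^2\varrho^{2\gamma}$. Extend $\varphi_{m,n}$ by zero. The maximum principle gives $\varphi_{m,n}(x+\varrho/2)^2\leq e^{-c|n|\varrho^{\gamma+1}}\varphi_{m,n}(x)^2$ for $x\geq\varrho/2$, and (1) follows by integration. The functions $\phi_j^n$, $j\leq m+1$, decay in the same way. After a fixed cutoff they are $O(e^{-cn})$-quasimodes in $(-1,1)$. The min-max principle and the simplicity of the $\mu_j$ now give (2).
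\end{proof}

\begin{lemma}\label{l:transport}
Fix $m$ and $s,T>0$. Let $\nu\to+\infty$ be integers, and let $f=\sum_{|j|\leq J}f_je^{ijy}$ with $\|f\|_{L^2(\T)}=1$ and $J=o(\nu^{1-s/(\gamma+1)})$. Put $v=\sum_jf_j\varphi_{m,\nu+j}(x)e^{i(\nu+j)y}$. Then, uniformly for $0\leq t\leq T$,
\[
|e^{-itH}v|=|\phi_m^\nu(x)f(y-Vt)|+o_{L^2(M)}(1),\qquad V=\frac{2s}{\gamma+1}\mu_m^s\nu^{-a/(\gamma+1)}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:ell} and Taylor's formula, $\lambda_{m,\nu+j}^{2s}=\lambda_{m,\nu}^{2s}+Vj+o(1)$ and $\varphi_{m,\nu+j}=\phi_m^\nu+o_{L^2}(1)$, uniformly in $|j|\leq J$. The errors are orthogonal in $y$.
\end{proof}

\subsection{The oscillatory region}
Where $q>0$, we write a real solution of $w''+qw=0$ in Pr\"ufer form
\[
w=\rho q^{-1/4}\sin\theta,\qquad w'=\rho q^{1/4}\cos\theta.
\]
Let $\theta_+$ and $\theta_-$ be the angles of the even and odd solutions on $x\geq0$, with $\theta_+(0)=\pi/2$ and $\theta_-(0)=0$.

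\begin{lemma}\label{l:prufer}
There are functions $\sigma_\pm(\Lambda)$ tending to $\sigma_\pm(\infty)=0$ as $\Lambda\to\infty$ such that, for fixed $c_0>0$ and $0<x\leq x'$ with $q(x')\geq c_0\lambda^2$,
\begin{gather}
\theta_\pm(x)=\theta_\pm(0)+S(x)+\sigma_\pm(\Lambda)+O(1/(\lambda x)),\label{e:theta}\\
\rho(x)\asymp\rho(0),\qquad\rho(x')=\rho(x)\big(1+O(1/(\lambda x))\big).\label{e:rho}
\end{gather}
For $0<X\leq c\min(\Lambda,\Lambda')$,
\begin{equation}\label{e:sigma}
|\sigma_\pm(\Lambda)-\sigma_\pm(\Lambda')|\leq C\big(X^{2\gamma}|\Lambda^{-2\gamma}-\Lambda'^{-2\gamma}|+X^{-1}\big).
\end{equation}
If $\gamma>\frac12$, then $\sigma_\pm(\Lambda)=O(1/\Lambda)$.
\end{lemma}

\begin{proof}
In the variable $\xi=S(x)\asymp\lambda x$, the equation becomes
\[
\partial_\xi\theta=1+g\sin2\theta,\qquad\partial_\xi\log|\rho|=-g\cos2\theta,\qquad g=\tfrac14q'q^{-3/2}.
\]
Put $\iota=\Lambda^{-2\gamma}$. Both $\xi g$ and $\iota\xi^{2\gamma}$ are smooth functions of $(x/x_+)^{2\gamma}\in[0,1)$ vanishing at $0$, and the second has positive derivative. Hence $g=\xi^{-1}g_0(\iota\xi^{2\gamma})$, with $g_0$ smooth and $g_0(0)=0$. In the region considered we thus have $\int|g|\,d\xi\lesssim1$, $|g|\lesssim\xi^{-1}$ and $|\partial_\xi g|\lesssim\xi^{-2}$.

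Since $\sin2\theta=-\frac12\partial_\xi\cos2\theta-g\sin^22\theta$, an integration by parts gives
\begin{equation}\label{e:ibp}
\Big|\int_\xi^{\xi'}g\sin2\theta\Big|\lesssim\sup_{[\xi,\xi']}|g|+\int_\xi^{\xi'}(|\partial_\xi g|+g^2)\lesssim\frac1\xi.
\end{equation}
The same bound holds with $\cos2\theta$. Define $\sigma_\pm$ as the value of $\theta_\pm-\theta_\pm(0)-\xi$ at the point of the half-line where $q=\lambda^2/2$; it depends only on $\Lambda$. This gives \eqref{e:theta} and \eqref{e:rho}.

Next, $\int_0^X|\partial_\iota g|\,d\xi\lesssim X^{2\gamma}$, so Gronwall's lemma gives $|\partial_\iota\theta_\pm|\lesssim X^{2\gamma}$ at $\xi=X$. With \eqref{e:theta} this proves \eqref{e:sigma}. Taking $\Lambda'=\infty$ and $X=\Lambda^{1/2}$ shows that $\sigma_\pm\to0$. Finally, if $\gamma>\frac12$, the middle expression in \eqref{e:ibp} is $O(1/\Lambda)$ on the whole interval starting at $\xi=0$.
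\end{proof}

\begin{lemma}\label{l:wkb}
Let $\lambda=\lambda_{m,n}$, with $n$ real, and suppose that $\lambda x_*\to\infty$. There are numbers $\rho_{m,n}$ with $\rho_{m,n}^2\asymp\lambda/x_*$ such that, for any fixed $c_0>0$,
\[
\varphi_{m,n}(x)=\rho_{m,n}\,q(x)^{-1/4}\big(\sin(S(x)+\theta_\pm(0))+o(1)\big),\qquad\pm1=(-1)^m,
\]
uniformly on $\{c_0x_*\leq x\leq1,\ q(x)\geq c_0\lambda^2\}$.
\end{lemma}

\begin{proof}
Take $\rho_{m,n}=\rho(x_*/2)$. By Lemma \ref{l:prufer}, only its size has to be checked. The upper bound follows by integrating $\varphi_{m,n}^2$ over $[x_*/4,x_*/2]$.

The function $\varphi_{m,n}'^2+q\varphi_{m,n}^2$ has derivative $q'\varphi_{m,n}^2$ and is non-negative at $x=1$. Therefore, whenever $q(x)>0$,
\begin{equation}\label{e:sonin}
\int_x^1|q'|\varphi_{m,n}^2\leq\sqrt{q(x)}\,\rho(x)^2.
\end{equation}
On $[x_+/2,4x_+]\cap[0,1]$ we have $|q'|\asymp\lambda^2/x_*$. By \eqref{e:rho} and \eqref{e:sonin}, the mass of $\varphi_{m,n}$ in $\{|x|\leq4x_+\}$ is $O(x_*\rho_{m,n}^2/\lambda)$. This mass tends to $1$ by Lemma \ref{l:ell}, which gives the lower bound.
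\end{proof}

\subsection{The quantization condition}
Set
\[
b=\int_0^1\sqrt{1-z^{2\gamma}}\,dz,\qquad F(\eta)=\int_0^1(1-\eta^2x^{2\gamma})_+^{1/2}dx.
\]
Then $F''\leq-1/(2\gamma+1)$ on $(-1,1)$, and $F(\eta)=b\eta^{-1/\gamma}$ for $\eta\geq1$.

Let $\beta$ be the continuous function with $\tan\beta=\Ai/\Bi$ and $\beta(+\infty)=0$. It satisfies $\beta'=-1/(\pi(\Ai^2+\Bi^2))$. The function $\beta$ and its derivatives are $O(e^{-t})$ as $t\to+\infty$. As $t\to-\infty$, we have $\beta(t)=\frac23|t|^{3/2}+\frac\pi4+O(|t|^{-3/2})$, and this expansion can be differentiated.

Let $\zeta$ be the smooth increasing solution of $\zeta\zeta'^2=z^{2\gamma}-1$ on $(0,\infty)$ with $\zeta(1)=0$. Put $G(\eta)=\eta^{-2/(3\gamma)}\zeta(\eta^{1/\gamma})$, so that $G(1)=0$ and $G'(1)>0$.

\begin{prop}\label{p:quant}
For large $\lambda x_*$ there are continuous functions $\Theta_\pm(\lambda,n)$ such that $\lambda=\lambda_{m,n}$ if and only if $\Theta_\pm(\lambda,n)=\frac\pi2(m+1)$, where $\pm1=(-1)^m$. Moreover
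\[
\Theta_\pm=\Phi+\sigma_\pm(\Lambda)+O\Big(\frac1{\lambda x_*}\Big),\qquad
\Phi(\lambda,n)=\begin{cases}\lambda F(\eta),&\eta\leq\frac34,\\ b\Lambda+\frac\pi4-\beta(\lambda^{2/3}G(\eta)),&\frac12\leq\eta\leq3,\\ b\Lambda+\frac\pi4,&\eta\geq2,\end{cases}
\]
where either formula may be used on the overlaps. Each formula satisfies $|\partial_\lambda\Phi|\leq C$.
\end{prop}

\begin{proof}
Let $w\neq0$ be a real solution vanishing at $x=1$. Let $\theta_D$ be its Pr\"ufer angle at $x_0=x_*/2$, chosen in $[-\pi(j+1),-\pi j)$ if $w$ has $j$ zeros in $(x_0,1)$. The function $\Theta_\pm=\theta_\pm(x_0)-\theta_\pm(0)-\theta_D$ is continuous, and counting zeros gives the first assertion. For $\eta\leq\frac34$, \eqref{e:ibp} gives $\theta_D=S(x_0)-S(1)+O(1/\lambda)$, and the first formula follows.

Let $\eta\geq\frac12$. In the variable $z=x/x_+$ the equation is $w_{zz}=\Lambda^2(z^{2\gamma}-1)w$, and the boundary is at $Z=\eta^{1/\gamma}$. We use Olver's theorem on simple turning points \cite[Chapter 11, Theorem 3.1]{O}. Its error-control function has finite variation on $[c,\infty)$, because its derivative is $O(z^{-\gamma-2})$ at infinity. The theorem provides real solutions
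\[
w_1=\zeta'^{-1/2}\big(\Bi(\Lambda^{2/3}\zeta)+\epsilon_1\big),\qquad w_2=\zeta'^{-1/2}\big(\Ai(\Lambda^{2/3}\zeta)+\epsilon_2\big),
\]
with $|\epsilon_j|\lesssim\Lambda^{-1}(\Ai^2+\Bi^2)^{1/2}(\Lambda^{2/3}\zeta)$ on $[c,\infty)$. On compact subsets of $(0,1)$ one also has $|\partial_z\epsilon_j|\lesssim(\Ai^2+\Bi^2)^{1/2}(\Lambda^{2/3}\zeta)$.

Thus $w$ is proportional to $w_2\cos B-w_1\sin B$, with $B=\beta(\Lambda^{2/3}\zeta(Z))+O(1/\Lambda)$. Note that $\Lambda^{2/3}\zeta(Z)=\lambda^{2/3}G(\eta)$. The asymptotics of $\Ai$ and $\Bi$ at $-\infty$ give
\[
\theta_D=S(x_0)-b\Lambda-\tfrac\pi4+B+O(1/\Lambda)\pmod\pi.
\]
This proves the second formula modulo $\pi$, for all $\eta\geq\frac12$. For $\frac12\leq\eta\leq\frac34$ it agrees with the first formula up to $O(1/\lambda)$, so by continuity the multiple of $\pi$ is zero. For $\eta\geq2$ the term $\beta$ is $O(1/\Lambda)$. The bound on $\partial_\lambda\Phi$ follows from $|\beta'(t)|\lesssim\langle t\rangle^{1/2}$.
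\end{proof}

The value $\eta=1$ corresponds to geodesics tangent to $\partial M$. Near this value, for $n>0$ and $t=\lambda^{2/3}G(\eta)$,
\begin{equation}\label{e:dn}
\partial_n\Phi+\frac b\gamma=\frac b\gamma\big(1-\eta^{-1-1/\gamma}\big)+\lambda^{-1/3}G'(\eta)|\beta'(t)|.
\end{equation}
If $t\leq1$, the last term is comparable to $\lambda^{-1/3}+|\eta-1|^{1/2}$ and dominates the first. If $t\geq1$, both terms are positive and the first is $\gtrsim\lambda^{-2/3}$. Hence
\begin{equation}\label{e:glancing}
c\lambda^{-2/3}\leq\partial_n\Phi+\frac b\gamma=o(1)\qquad\text{as }\lambda\to\infty,\ \eta\to1.
\end{equation}

\section{Theorem \ref{t:obs}: proof of observability}\label{s:obs}

In this section $s\geq1$, and $\omega$ is open and $(a,\mu_0^sT)$-thick. We write
\[
\cO_T(u)=\int_0^T\|e^{-itH}u\|_{L^2(\omega)}^2dt.
\]

\subsection{Localized observability}
The main step is the following.

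\begin{prop}\label{p:loc}
There are no sequences $\tau_k\to+\infty$ and $u_k\in D(H)$ such that
\begin{equation}\label{e:contra}
\|u_k\|=1,\qquad\|(H-\tau_k)u_k\|=O(1),\qquad\cO_T(u_k)\to0.
\end{equation}
\end{prop}

Suppose that such sequences exist. We drop the index $k$, pass freely to subsequences, and set $\lambda=\tau^{1/(2s)}$. Let $D\to\infty$ be any sequence with $D\leq\lambda^{1/2}$. Up to an error $O(1/D)$, we may assume that $u$ contains only modes in the window
\begin{equation}\label{e:window}
|\lambda_{m,n}^{2s}-\tau|\leq D.
\end{equation}
These modes satisfy $\lambda_{m,n}=\lambda+o(1)$.

For large $k$, \emph{the window contains at most one mode for each $n$}. Along a sequence of modes with $\lambda x_*\to\infty$, this follows from Proposition \ref{p:quant}. If $\lambda x_*$ stays bounded, then $|n|\to\infty$ and $m$ is bounded by \eqref{e:minmax}, so it follows from Lemma \ref{l:ell}(2). Distinct modes of $u$ are therefore orthogonal in $y$ for each fixed $x$.

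\subsection{Compact regime}
For $R\geq1$, let $\Sigma_R\subset\R^2$ be the set of points $(-\lambda_{m,n}^{2s},n)$ which satisfy \eqref{e:window} and $|n|\leq R\lambda$. This set is $1$-separated.

\begin{lemma}\label{l:count}
There is $C_R$ such that, for every $d\geq1$ and all $k\geq k(d,R)$, each disc of radius $d$ contains at most $C_R\sqrt d$ points of $\Sigma_R$.
\end{lemma}

\begin{proof}
Fix $d$ and consider a sequence of discs, each containing a mode $(m_0,n_0)$. Put $\lambda'=\lambda_{m_0,n_0}$. We may assume that $n_0/\lambda'\to\eta_*\in[0,R]$, and we count only the modes with the parity of $m_0$. They satisfy $|n-n_0|\leq2d$ and $|\lambda_{m,n}-\lambda'|\lesssim d/\lambda$. Apply Proposition \ref{p:quant}, and \eqref{e:sigma} with $X=c_R\lambda$. We get
\begin{equation}\label{e:local}
\tfrac\pi2m=\Phi(\lambda',n)+\text{const}+O_R(d/\lambda),
\end{equation}
where the constant is the same for all these modes.

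Suppose that $\eta_*\neq1$. Then $\partial_n^2\Phi=(F''(\eta_*)+o(1))/\lambda$, and $|F''(\eta_*)|\geq c_R$. If there are at least $2j+1$ modes, choose three whose values of $n$ are at mutual distance at least $j$. By \eqref{e:local}, the second divided difference of $\frac\pi2m$ with respect to $n$ equals
\[
\frac{F''(\eta_*)+o(1)}{2\lambda}+O_R\Big(\frac d{\lambda j^2}\Big).
\]
It tends to zero and belongs to a discrete set depending only on $d$, so it vanishes for large $k$. Hence $j^2\lesssim_Rd$.

Suppose that $\eta_*=1$ and that there are two modes. By \eqref{e:local}, the first divided difference of $\frac\pi2m$ equals $\partial_n\Phi+O(d/\lambda)$ at an intermediate point. By \eqref{e:glancing}, it tends to $-b/\gamma$ but differs from $-b/\gamma$. This is impossible in a discrete set.
\end{proof}

The next lemma is a form of a theorem of Kahane \cite{K}.

\begin{lemma}\label{l:kahane}
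Let $U\subset\R^2$ be a non-empty open set. For large $k$ and all coefficients $c_p$,
\[
\int_U\Big|\sum_{p\in\Sigma_R}c_pe^{ip\cdot w}\Big|^2dw\geq c(U,R)\sum_p|c_p|^2.
\]
\end{lemma}

\begin{proof}
After a translation, $U\supset B(0,2\varrho)$. Take $\chi\in C_c^\infty(B(0,\varrho))$ with $\hat\chi(0)=1$. For $1\leq d_0<d_1$ and $p\in\Sigma_R$, put
\[
g_p(\xi)=\hat\chi(\xi-p)\prod_{0<|p'-p|\leq d_0}\big(1-l_{p'}(\xi)\big)\prod_{d_0<|p'-p|\leq d_1}\cos\big(\tfrac\pi2l_{p'}(\xi)\big),
\]
where $p'$ runs over $\Sigma_R$ and $l_{p'}(\xi)=(\xi-p)\cdot(p'-p)/|p'-p|^2$. Then $g_p(p)=1$, and $g_p(p')=0$ for $0<|p'-p|\leq d_1$. Also $|g_p(\xi)|\leq C(d_0)\langle\xi-p\rangle^{-4}$.

For $k$ large in terms of $d_1$, Lemma \ref{l:count} gives $\sum_{d_0<|p'-p|\leq d_1}|p'-p|^{-1}\lesssim_Rd_0^{-1/2}$. So we can fix $d_0$, independently of $d_1$, such that $g_p(\xi)=\int h_p(w)e^{i\xi\cdot w}dw$ with $h_p$ supported in $U$.

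Let $f$ be the exponential sum. By Schur's test, the sequence $(\int h_pf)_p$ differs from $(c_p)$ by at most $C(d_0)d_1^{-2}\|c\|_{\ell^2}$ in $\ell^2$. We fix $d_1$ so that this is at most $\frac12\|c\|_{\ell^2}$. Finally $|\langle h_p,h_{p'}\rangle|\lesssim\langle p-p'\rangle^{-4}$, so $\sum_p|\int h_pf|^2\lesssim\|f\|^2_{L^2(U)}$.
\end{proof}

Fix $R$. Since $\omega$ is open and thick, it contains a rectangle $J\times I$, where $J$ is a non-trivial compact interval, $0\notin J$, and $R|x|^\gamma\leq\frac12$ on $J$. By Lemma \ref{l:ell}, there is $R'\geq R$ such that the modes with $|n|>R'\lambda$ contribute $o(1)$ to $e^{-itH}u$ in $L^2(J\times\T)$.

Let $c_n$ be the coefficients of $u$. Apply Lemma \ref{l:kahane} to $\Sigma_{R'}$ and $U=(0,T)\times I$ for each $x\in J$, and integrate in $x$. This gives
\[
\sum_{|n|\leq R'\lambda}|c_n|^2\int_J\varphi_{m,n}^2\lesssim\cO_T(u)+o(1)=o(1).
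\]
By Lemma \ref{l:wkb}, the integrals are bounded below for $|n|\leq R\lambda$. So the part of $u$ with $|n|\leq R\lambda$ tends to zero for every $R$. By a diagonal argument, we may assume from now on that $|n|/\lambda\to\infty$ uniformly over the modes of $u$.

\subsection{Degenerate regime I: isolating one scale}

\begin{lemma}\label{l:analytic}
Let $\chi\in C_c^\infty(\R)$ and $c,\eps>0$. There is $C$ such that, for all integers $N\geq1$, all measurable $E\subset\T$ and all trigonometric polynomials $f$,
\[
\|\chi(D_y/N)f\|_{L^2(E)}\leq C\|f\|_{L^2(E)}+\eps\|e^{c|D_y|/N}f\|_{L^2(\T)}.
\]
\end{lemma}

\begin{proof}
For $g$ holomorphic in the strip $|\operatorname{Im}w|<c$, let $\|g\|_*^2$ be the integral of $|g(w)|^2\langle\operatorname{Re}w\rangle^{-2}$ over the strip. We claim that, uniformly over measurable $E\subset[0,2\pi]$,
\[
\|\chi(D_y)g\|_{L^2(E)}\leq C_\eps\|g\|_{L^2(E)}+\eps\|g\|_*.
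\]
Otherwise there are $g_j$ and $E_j$ with $\|g_j\|_*=1$ and $\|\chi(D_y)g_j\|_{L^2(E_j)}>j\|g_j\|_{L^2(E_j)}+\eps$. The mean value inequality gives $|g_j(y)|\lesssim\langle y\rangle$ on $\R$, so $\chi(D_y)g_j$ is bounded on $[0,2\pi]$. Thus $|E_j|\gtrsim\eps^2$ and $\|g_j\|_{L^2(E_j)}\to0$.

By Montel's theorem, a subsequence of $g_j$ converges locally uniformly. Its limit is holomorphic and tends to zero in $L^2$ on sets of measure bounded below, so it vanishes. By dominated convergence, $\chi(D_y)g_j\to0$ uniformly on $[0,2\pi]$, a contradiction.

Now apply the claim to $g(w)=f((2\pi j+w)/N)$ for $0\leq j<N$, square and sum. The sum of the $\|g\|_*^2$ is $O(N\|e^{c|D_y|/N}f\|^2)$, and the lemma follows.
\end{proof}

Choose $\chi\in C_c^\infty((\frac12,2))$ with $\sum_{j\in\Z}\chi(2^{-j}\xi)^2=1$ for $\xi>0$. For $N=\pm2^j$ put
\[
u_N=\chi(D_y/N)u,\qquad r_N=\Big(\frac\lambda{4|N|}\Big)^{1/\gamma},\qquad K_N=\lambda r_N=4|N|r_N^{\gamma+1}.
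\]
We consider only those $N$ for which $u_N\neq0$. Then $r_N\to0$ uniformly, and $K_N\geq c$ by \eqref{e:minmax}.

For a mode $(m,\nu)$ of $u_N$ with $K_N$ bounded and $\nu>0$, the speed in Lemma \ref{l:transport} satisfies $V\asymp\tau/\nu\asymp K_N^{2s-1}r_N^a$, with constants independent of the bound on $K_N$. If $a=0$, then $V=\mu_m^s$. Hence
\begin{equation}\label{e:speed}
VT\geq L_*r_N^a,
\end{equation}
where $L_*=\mu_0^sT$ if $a=0$, and $L_*=L_*(\gamma,s,T)\in(0,2\pi]$ otherwise. The set $\omega$ is $(a,L_*)$-thick. So there are $\delta,\kappa>0$ such that, with $A_r=\{\kappa r<|x|<r\}$ and $r$ small,
\begin{equation}\label{e:annulus}
|\omega\cap(A_r\times I)|\geq\delta r|I|\qquad\text{whenever }|I|\geq\min(2\pi,L_*r^a).
\end{equation}
Let $\cO^r$ be defined as $\cO_T$, with $\omega$ replaced by $\omega\cap(A_r\times\T)$.

If $|n|\geq C_1|N|$ with $C_1$ large, Lemma \ref{l:ell} gives $\int_{A_{r_N}}\varphi_{m,n}^2\leq e^{-3c|n/N|}$ for some fixed $c>0$. The sets $A_{r_N}$ have bounded overlap, which takes care of the other $n$. Consequently
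\[
\sum_N\|e^{c|D_y/N|}e^{-itH}u\|^2_{L^2(A_{r_N}\times\T)}\leq C.
\]
We apply Lemma \ref{l:analytic} for each $(t,x)$, with $E$ the slice of $\omega$, and obtain
\[
\sum_N\cO^{r_N}(u_N)\leq C_\eps\cO_T(u)+C\eps^2\qquad\text{for every }\eps>0.
\]
The left side is therefore at most $\delta_k$, for some positive sequence $\delta_k\to0$. Since $\sum\|u_N\|^2=\|u\|^2$ and $\sum\|(H-\tau)u_N\|^2=O(1)$, there is $N$ such that
\[
\delta_k^{-1}\cO^{r_N}(u_N)+\|(H-\tau)u_N\|^2\leq C\|u_N\|^2.
\]
By the symmetry $y\mapsto-y$ we may assume that $N>0$. With $r=r_N$, $K=K_N$ and $v=u_N/\|u_N\|$, we have
\begin{equation}\label{e:v}
\|v\|=1,\qquad\|(H-\tau)v\|=O(1),\qquad\cO^r(v)\to0,
\end{equation}
and the modes of $v$ satisfy $N/2\leq n\leq2N$. It remains to exclude the two cases where $K$ converges and where $K\to\infty$.

\subsection{Degenerate regime II: low modes}
Suppose that $K$ has a finite limit. By \eqref{e:minmax}, only finitely many $m$ occur. For each of them, $n=(\lambda^2/\mu_m)^{(\gamma+1)/2}(1+o(1))$, so the ratios $n/N$ have distinct limits for distinct $m$. We apply Lemma \ref{l:analytic} to $v$ with cutoffs separating these limits. This reduces \eqref{e:v} to the case where a single, fixed $m$ occurs.

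Let $\nu$ be one of the frequencies of $v$. By \eqref{e:window} and Lemma \ref{l:ell}(2), the others satisfy $|n-\nu|\lesssim D\nu/\tau=o(\nu\tau^{-1/2})$. So Lemma \ref{l:transport} applies, and
\[
\cO^r(v)=\int_\T|f(y)|^2\Big(\frac1V\int_y^{y+VT}\!\!\int_{A_r}\mathbf 1_\omega(x,y')\,\phi_m^\nu(x)^2\,dx\,dy'\Big)dy+o(1).
\]
We have $r\nu^{1/(\gamma+1)}\asymp1$, and $\phi_m$ has finitely many zeros. Thus $(\phi_m^\nu)^2\geq c/r$ on $A_r$, outside a set of measure at most $\delta r/2$. By \eqref{e:speed} and \eqref{e:annulus}, the expression in parentheses is at least $c\delta T/2$. This contradicts \eqref{e:v}.

\subsection{Degenerate regime III: high modes}
We need a lower bound on sets of which only the measure is known. Let $\Omega=[\kappa,1]_z\times[0,1]_y$.

\begin{lemma}\label{l:spread}
For each $k$, let $e_j=\psi_j(z)e^{i\nu_jy}$ be a finite family of functions on $\Omega$, with $\nu_j\in\R$. Assume the following, with constants independent of $k$.
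\begin{enumerate}
\item $|\psi_j|\leq C$, and for each $\delta>0$ there is $c_\delta>0$ such that $\int_E|e_j|^2\geq c_\delta$ whenever $|E|\geq\delta$.
\item $\min_{j\neq j'}|\nu_j-\nu_{j'}|\to\infty$ as $k\to\infty$.
\item $\sum_{j\neq j'}|\int_\Omega fe_j\bar e_{j'}|^2\leq C\|f\|^2_{L^2(\Omega)}$ for all $f\in L^2(\Omega)$.
\end{enumerate}
Then for each $\delta>0$ there is $c>0$ such that, for large $k$ and all measurable $E\subset\Omega$ with $|E|\geq\delta$,
\[
\int_E\Big|\sum_jc_je_j\Big|^2\geq c\sum_j|c_j|^2.
\]
\end{lemma}

\begin{proof}
Let $Q_E=(\int_Ee_j\bar e_{j'})$ be the Gram matrix. By (1) and (3),
\begin{equation}\label{e:gram}
\|Q_E-Q_{E'}\|\leq C|E\triangle E'|^{1/2}.
\end{equation}
Suppose that the conclusion fails for some $\delta>0$, and let $\delta_*$ be the supremum of such $\delta$. By a diagonal argument, along a subsequence there are sets $E=E_k$ with $|E|\to\delta_*$ such that the lowest eigenvalue of $Q_E$ tends to zero.

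Choose $t_k\to0$ with $t_k\min|\nu_j-\nu_{j'}|\to\infty$. By \eqref{e:gram} we may assume that $E\subset\{y\leq1-t_k\}$. For $0\leq t\leq t_k$, the translate $E+t$ in the $y$ direction lies in $\Omega$. The matrix $Q_{E+t}$ is obtained from $Q_E$ by multiplying the entries by $e^{it(\nu_j-\nu_{j'})}$, so the two are unitarily equivalent.

The diagonal of $Q_E$ is at least $c_*=c_{\delta_*/2}$, and its off-diagonal part is bounded in Hilbert--Schmidt norm. Hence $Q_E$ has a bounded number of eigenvalues below $c_*/2$. After extraction, exactly $d\geq1$ eigenvalues tend to zero, and all the others stay above some $g>0$. Fix $\eps>0$ with $C\eps^{1/2}<\frac12\min(c_*,g)$.

There is $t\in[0,t_k]$ with $|E\triangle(E+t)|=\eps$. Indeed, otherwise this measure is smaller than $\eps$ for all $t\in[0,t_k]$, by continuity. Then $Q_E$ lies within $c_*/2$ of the average $t_k^{-1}\int_0^{t_k}Q_{E+t}\,dt$. By (2) and (3), this average equals the diagonal of $Q_E$ up to $o(1)$. So $Q_E\geq c_*/2-o(1)$, which is false.

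For this $t$, let $E'=E\cap(E+t)$. By \eqref{e:gram}, the spectral subspace $X'$ of $Q_{E'}$ for $[0,g/2)$ has dimension at most $d$. Let $X_0$ and $X_t$ be the spans of the first $d$ eigenvectors of $Q_E$ and $Q_{E+t}$. Since $Q_{E'}\leq Q_E$ and $Q_{E'}\leq Q_{E+t}$, every unit vector of $X_0$ or $X_t$ lies within $o(1)$ of $X'$. It follows that $\dim X'=d$, and that the three spaces are $o(1)$-close to each other.

Thus the quadratic form $Q_{E\cup(E+t)}\leq Q_E+Q_{E+t}$ is $o(1)$ on unit vectors of $X_0$. But $|E\cup(E+t)|\to\delta_*+\eps/2$, which contradicts the definition of $\delta_*$.
\end{proof}

Suppose now that $K\to\infty$. By \eqref{e:v}, we may shrink the window \eqref{e:window} so that $Dr^2\to0$ and $D/K\to0$. In particular $DK^2/\tau\leq Dr^2\to0$.

By Lemma \ref{l:wkb}, for real $n\asymp N$ with $\lambda_{m,n}$ in the window,
\[
\partial_n\lambda_{m,n}^2=2n\int|x|^{2\gamma}\varphi_{m,n}^2\gtrsim\lambda^2/N.
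\]
So two frequencies $n$ of $v$ belonging to the same $m$ differ by at most
\[
W=CDN/\tau\asymp DK^{1-2s}r^{-a}.
\]
For each $m$ which occurs, choose one such frequency $n_m$, and put $\alpha_m=n_m/(4N)\in[\frac18,\frac12]$.

Let $\ell=\min(2\pi,\,2\pi r^a+K^2/N)$. Then \eqref{e:annulus} applies to intervals of length $\ell$. Since $N/K=\frac14r^{-\gamma-1}$ and $a<\gamma+1$, we also have
\begin{equation}\label{e:ell}
\ell W\lesssim D/K+Dr^2\to0,\qquad\ell N/K\to\infty,\qquad\text{and either }\ell=2\pi\text{ or }\ell\geq K^2/N.
\end{equation}

The mode $(m,n_m)$ has $\Lambda=K\alpha_m^{-1/\gamma}(1+O(D/\tau))=K\alpha_m^{-1/\gamma}+o(1/K)$. Put $f_0(\alpha)=\frac{2b}\pi\alpha^{-1/\gamma}$. Proposition \ref{p:quant}, and \eqref{e:sigma} with $X=\vartheta K$, give
\begin{equation}\label{e:qm}
Kf_0(\alpha_m)=m+\tfrac12+\varsigma_m,\qquad\varsigma_m=o(1),\qquad|\varsigma_m-\varsigma_{m'}|\leq C\vartheta^{2\gamma}|\alpha_m-\alpha_{m'}|+\frac C{\vartheta K}.
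\end{equation}
The last bound holds for every small $\vartheta>0$ when $m\equiv m'$ modulo $2$. In particular $K|\alpha_m-\alpha_{m'}|\asymp|m-m'|$ for all $m,m'$.

Set $\mathsf S(z,\alpha)=\int_0^z(1-\alpha^2z'^{2\gamma})^{1/2}dz'$, and with $\pm1=(-1)^m$,
\[
\psi_m(z)=(1-\alpha_m^2z^{2\gamma})^{-1/4}\sin\big(K\mathsf S(z,\alpha_m)+\theta_\pm(0)\big),\qquad e_m=\psi_m(z)e^{i\ell n_my}.
\]

\begin{lemma}\label{l:bessel}
The family $(e_m)$ satisfies the assumptions of Lemma \ref{l:spread}.
\end{lemma}

\begin{proof}
Assumption (1) holds because $\partial_z\mathsf S\asymp1$ and $K\to\infty$. Assumption (2) holds because $\ell|n_m-n_{m'}|\gtrsim\ell N/K$ for $m\neq m'$.

We prove (3). Each product $e_{m_1}\bar e_{m_2}$ is a sum of four terms. Each term is the product of an amplitude in $z$, bounded in $C^\infty$, and of
\[
e^{\pm iK(\mathsf S(z,\alpha_{m_1})+\epsilon\,\mathsf S(z,\alpha_{m_2}))}\,e^{i\ell(n_{m_1}-n_{m_2})y},\qquad\epsilon=\pm1.
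\]
Fix both signs and the parities of $m_1$ and $m_2$, with $m_1\neq m_2$. Form the Gram matrix $\Gamma$ of these terms, with a smooth non-negative weight equal to $1$ on $\Omega$ and supported near $\Omega$. By Schur's test, it suffices to bound the row sums of $|\Gamma|$.

For two pairs $(m_1,m_2)$ and $(m_3,m_4)$, write $\alpha_i$ for $\alpha_{m_i}$, and
\[
\mathsf u=\alpha_1-\alpha_2,\qquad\mathsf p=\alpha_1-\alpha_3,\qquad\mathsf e=\alpha_1-\alpha_2-\alpha_3+\alpha_4,\qquad Y=4N\ell\,\mathsf e.
\]
Then $K|\mathsf u|\geq c$ and $K|\mathsf e|\leq|Y|$. Integration in $y$ gains arbitrary powers of $\langle Y\rangle^{-1}$. There are $O(K^2)$ pairs, so those with $|\mathsf e|>\frac1{16}$ contribute $O(1)$ to a row sum. Assume that $|\mathsf e|\leq\frac1{16}$. Note that $\partial_z\partial_\alpha\mathsf S\leq-c$ and $\partial_z\partial_\alpha^2\mathsf S\leq-c$ for $\alpha\in[\frac1{16},\frac9{16}]$ and $z$ near $[\kappa,1]$.

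Let $\epsilon=1$. By Taylor's formula, the phase in $z$ is $\pm K(\mathsf p\,\mathsf P_1+\mathsf e\,\mathsf P_2)$, where the $\mathsf P_i$ are bounded in $C^\infty$ and $|\partial_z\mathsf P_1|\geq c$. We treat $e^{\pm iK\mathsf e\mathsf P_2}$ as part of the amplitude and integrate by parts twice. This gives $|\Gamma|\lesssim\langle m_1-m_3\rangle^{-2}\langle Y\rangle^{-2}$. For fixed $m_3$ the values of $Y$ are $1$-separated, so the row sum is bounded.

Let $\epsilon=-1$. For a smooth function $f$,
\begin{equation}\label{e:second}
f(\alpha_1)-f(\alpha_2)-f(\alpha_3)+f(\alpha_4)=\mathsf u\mathsf p\int_0^1\!\!\int_0^1f''(\alpha_1-t\mathsf u-t'\mathsf p)\,dt\,dt'+\mathsf e\int_0^1f'(\alpha_4-t\mathsf e)\,dt.
\end{equation}
With $f=\mathsf S(z,\cdot)$, the same integration by parts gives $|\Gamma|\lesssim\langle K\mathsf u\mathsf p\rangle^{-2}\langle Y\rangle^{-4}$.

Now put $l=m_1-m_2-m_3+m_4$, and use \eqref{e:second} with $f=f_0$, together with \eqref{e:qm}. Since $f_0''\asymp1$ and $|\mathsf p|\lesssim K|\mathsf u\mathsf p|$, we can fix $\vartheta$ so small that
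\begin{equation}\label{e:l}
cK|\mathsf u\mathsf p|-C(K|\mathsf e|+K^{-1})\leq|l|\leq C(K|\mathsf u\mathsf p|+K|\mathsf e|+K^{-1}).
\end{equation}
The upper bound gives $|\Gamma|\lesssim\langle l\rangle^{-2}\langle Y\rangle^{-2}$.

It remains to check that only $O(1)$ pairs $(m_3,m_4)$ have a given $l$ and have $Y$ in a given unit interval. Compare two such pairs with each other. For them $l=0$ and $|Y|\leq1$. If $\ell=2\pi$, then $Y\in2\pi\Z$, so $\mathsf e=0$. Otherwise $|\mathsf e|\leq K^{-2}$ by \eqref{e:ell}. In both cases \eqref{e:l} gives $|\mathsf p|\lesssim1/K$. So their first indices differ by $O(1)$, and the first index determines the second.
\end{proof}

We can now conclude. We have $KW/N\to0$ and $KD/\tau\to0$. So Lemma \ref{l:wkb} shows that every mode of $v$ satisfies $\varphi_{m,n}(rz)=r^{-1/2}\rho'_{m,n}(\psi_m(z)+o(1))$ on $[\kappa,1]$, with $|\rho'_{m,n}|\asymp1$. For fixed $t$, up to an error $o(1)$ in $L^2(A_r\times\T)$ which is uniform in $t$,
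\[
(e^{-itH}v)(\pm rz,y)=r^{-1/2}\sum_m(\pm1)^mg_m(y)\psi_m(z)e^{in_my}.
\]
Here $g_m$ has spectrum in $[-W,W]$, the functions $g_me^{in_my}$ have disjoint spectra, and $\sum\|g_m\|^2\asymp1$.

Write $y=y_0+\ell y'$ and integrate over $y_0\in\T$ and $y'\in[0,1]$. By Plancherel's formula in $y_0$, replacing $g_m(y)$ with $g_m(y_0)$ produces an error $O(\ell W)=o(1)$ in $L^2$. For each $y_0$, \eqref{e:annulus} provides a sign for which the set $\{(z,y')\in\Omega:(\pm rz,y_0+\ell y')\in\omega\}$ has measure at least $\delta/2$. Lemmas \ref{l:spread} and \ref{l:bessel} therefore give
\[
\|e^{-itH}v\|^2_{L^2(\omega\cap(A_r\times\T))}\geq c\int_\T\sum_m|g_m(y_0)|^2dy_0-o(1)\geq c'.
\]
This contradicts \eqref{e:v}, and Proposition \ref{p:loc} is proved.

\subsection{From the localized observability to the full observability}\label{s:full}
Choose $T''<T'<T$ such that $\omega$ is $(a,\mu_0^sT'')$-thick. We claim that $\|u\|^2\leq C\cO_{T'}(u)$ whenever the spectrum of $u$ lies above a sufficiently high energy.

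If not, there are normalized $u_k$, with spectrum going to infinity, such that $\cO_{T'}(u_k)\leq k^{-1}$. As in \cite{BZ04}, we localize in time frequency. Take $\chi\in C_c^\infty((0,T'-T''))$ with $2\pi\|\chi\|_{L^2}^2=1$, and set $u_{k,\tau}=\int\chi(t)e^{it(\tau-H)}u_k\,dt$. Plancherel's formula gives
\[
\int_\R\|u_{k,\tau}\|^2d\tau=1,\qquad\int_\R\big(\|(H-\tau)u_{k,\tau}\|^2+k\,\cO_{T''}(u_{k,\tau})\big)d\tau\leq C.
\]
So for some $\tau_k$ we have $u_{k,\tau_k}\neq0$, and the second integrand is at most $2C\|u_{k,\tau_k}\|^2$. Necessarily $\tau_k\to+\infty$. After normalization, this contradicts Proposition \ref{p:loc} in time $T''$.

No eigenfunction of $H$ vanishes on $\omega$. Indeed, an eigenfunction is a finite sum of modes with distinct $n$. If it vanishes on a rectangle, then each $\varphi_{m,n}$ involved vanishes on an interval, which is impossible.

We conclude with the following standard result \cite[Proposition 6.4.4]{TW}. Consider a unitary group whose generator has compact resolvent, and a bounded observation operator which annihilates no eigenvector. If observability holds in time $T'$ on the orthogonal complement of finitely many eigenspaces, then it holds on the whole space in any time $T>T'$. This proves that thickness is sufficient in Theorem \ref{t:obs}.

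\section{Theorem \ref{t:obs}: proof of non-observability, and consequences}\label{s:non}

\subsection{Necessity of thickness}\label{s:nec}
The following argument is valid for all $s>0$. Suppose that $\omega$ is not $(a,\mu_0^sT)$-thick. Fix $\eps\in(0,\frac14)$ and, for $r\to0$, put $\nu=\lceil(\eps r)^{-\gamma-1}\rceil$. Then $(\phi_0^\nu)^2\leq C_\eps/r$, and the mass of $\phi_0^\nu$ outside $(-r,r)$ is at most $\omega_\eps=\int_{|z|>1/\eps}\phi_0^2$.

If $a<0$, there is a sequence $r\to0$ with $|\omega\cap\{|x|<r\}|=o(r)$. By Lemma \ref{l:ell}, the normalized modes $(0,\nu)$ have mass at most $\omega_\eps+o(1)$ in $\omega$. Letting $\eps\to0$ disproves observability.

If $a\geq0$, there are $r\to0$ and intervals $I=(y_0,y_0+\ell)$, with $\ell=\mu_0^sTr^a$, such that $|\omega\cap((-r,r)\times I)|=o(r\ell)$. Let $f$ be the $L^2$-normalized Dirichlet kernel of degree $J=\lceil\eps^{-2}/\ell\rceil$ centered at $y_0+\eps\ell$. Then $|f|^2\leq C_\eps/\ell$, and the mass of $f$ outside the arc $(y_0,y_0+2\eps\ell)$ is $O(\eps)$.

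We have $J=O_\eps(r^{-a})$ and $\nu^{1-s/(\gamma+1)}\asymp_\eps r^{-a-s}$. So Lemma \ref{l:transport} applies with $m=0$, and $VT\leq\ell$. For $t\leq(1-2\eps)T$, the translate of the arc by $Vt$ stays inside $I$. The function $v$ of that lemma has norm $1$, and therefore
\[
\limsup\cO_T(v)\leq CT(\eps+\omega_\eps).
\]
Letting $\eps\to0$ completes the proof of Theorem \ref{t:obs}.

\subsection{Proofs of Theorem \ref{t:res} and Corollary \ref{c:rect}}\label{s:cons}
Take $s=p/2$. By the Hautus test for unitary groups (\cite{BZ04}, \cite[Theorem 6.6.1]{TW}), observability in some time is equivalent to
\begin{equation}\label{e:hautus}
\|v\|\leq C\big(\|v\|_{L^2(\omega)}+\|(H-\tau)v\|\big)\qquad\text{for all }\tau\in\R,\ v\in D(H).
\end{equation}
For $\tau$ in any half-line $(-\infty,\tau_0]$, this estimate always holds, by compactness and the unique continuation property of Section \ref{s:full}.

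For $\tau=h^{-p}$, \eqref{e:res} implies \eqref{e:hautus}, because $|t-1|\leq|t^s-1|$ for $t\geq0$. Conversely, apply \eqref{e:hautus} to $v_1=\mathbf 1_{[0,2]}(h^2P)v$. Since $|t^s-1|\lesssim|t-1|$ on $[0,2]$ and $\|v-v_1\|\leq\|(h^2P-1)v\|$, we obtain \eqref{e:res}. By Theorem \ref{t:obs}, observability in some time is equivalent to $(a,2\pi)$-thickness. This proves Theorem \ref{t:res}.

Suppose that $\omega$ misses a horizontal strip $(-1,1)\times I'$. Then $\omega$ is not $(a,L)$-thick for any $a>0$. Take $f\in C_c^\infty(I')$, $v=\varphi_{m,0}(x)f(y)$ and $\lambda=\lambda_{m,0}\to\infty$. Then $v$ vanishes on $\omega$ and $\|(P-\lambda^2)v\|=O(1)$. So \eqref{e:res} fails for $p<2$, and hence for all $p<\max(2,\gamma+1)$.

If $s<1$, the same functions satisfy $\|(H-\lambda^{2s})v\|\leq\lambda^{2s-2}\|(P-\lambda^2)v\|\to0$, so observability fails in every time. For $s\geq1$, Corollary \ref{c:rect} follows from Theorem \ref{t:obs}, since the rectangle is $(0,L)$-thick exactly when $L>2\pi-|I|$.

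\section{Proof of Theorem \ref{t:meas}}\label{s:meas}

Let $\mathcal G_j$ be the set of $\gamma\in(\frac12,1)$ for which there exist:
\begin{itemize}
\item a normalized finite combination $u_j$ of modes whose eigenvalues $\lambda_{m,n}^2$ lie in an interval of length less than $1/j$, contained in $(j,\infty)$;
\item an open set $U_j\subset M$ whose slices at fixed $x$ have measure at most $2^{-j}$, and such that $\|u_j\|_{L^2(M\setminus U_j)}<1/j$.
\end{itemize}
Modes and eigenvalues depend continuously on $\gamma$, so $\mathcal G_j$ is open. If $\gamma\in\bigcap_j\mathcal G_j$, the set $\omega=M\setminus\bigcup_{j\geq j_0}U_j$ with $j_0$ large has the required properties. Indeed, $\|u_j\|_{L^2(\omega)}<1/j$ for $j\geq j_0$, and $\|(P-\tau_j)u_j\|\leq1/j$ for some $\tau_j>j$. By Baire's theorem, it suffices to prove that each $\mathcal G_j$ is dense.

The function $\gamma\mapsto b/\gamma$ is real analytic on $(0,\infty)$ and non-constant. So it is enough to approximate a point $\gamma_0$ where its derivative is non-zero and where $b/\gamma=\pi p_1/p_2$, with positive integers $p_1,p_2$.

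\subsection{Long progressions in the joint spectrum}
For large $\lambda$, minimize $\partial_n\Phi$ over $1\leq\eta\leq1+\lambda^{-1/2}$. In this range, \eqref{e:dn} gives
\[
\partial_n\Phi+b/\gamma\asymp(\eta-1)+\lambda^{-1/3}|\beta'(t)|,\qquad t\asymp\lambda^{2/3}(\eta-1).
\]
Testing at $t=\log\lambda$ shows that the minimum is $-b/\gamma+O(\lambda^{-2/3}\log\lambda)$. It follows that the minimum is attained at an interior point $n_*$, at which $t\to+\infty$. The minimum depends continuously on $\gamma$. By the intermediate value theorem, we can choose $\gamma=\gamma(\lambda)\to\gamma_0$ such that
\[
\partial_n\Phi(\lambda,n_*)=-\pi p_1/p_2,\qquad\partial_n^2\Phi(\lambda,n_*)=0.
\]

At this point, \eqref{e:dn} also gives
\[
(\lambda\partial_\lambda+n\partial_n)\partial_n\Phi=O\big(\lambda^{-1/3}(|\beta'(t)|+|t\beta''(t)|)\big)=o(1),
\]
so $\partial_\lambda\partial_n\Phi=o(1/\lambda)$. The derivatives of $t$ of order $i$ in $(\lambda,n)$ are $O(\lambda^{2/3-i})$, and $t\to+\infty$. Hence all third derivatives of $\Phi$ are $o(1/\lambda)$ within any bounded distance of $(\lambda,n_*)$. On such neighborhoods we therefore have
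\[
\partial_n\Phi=-\pi p_1/p_2+o(1/\lambda),\qquad\partial_\lambda\Phi=(1+1/\gamma)b+o(1).
\]

Take $n_0=\lfloor n_*\rfloor$, and choose $\lambda'=\lambda+O(1)$ such that $\Phi(\lambda',n_0)=\frac\pi2(m_0+1)$ for an integer $m_0$. For any fixed $L$ and $0\leq i\leq L$,
\[
\Phi(\lambda',n_0+ip_2)=\tfrac\pi2(m_0-2ip_1+1)+o(1/\lambda).
\]
Since $\gamma_0>\frac12$, we have $\sigma_\pm=O(1/\lambda)$. By Proposition \ref{p:quant} and the intermediate value theorem, for large $\lambda$ the eigenvalues $\lambda^2_{m_0-2ip_1,\,n_0+ip_2}$, $0\leq i\leq L$, lie in an interval whose length is bounded independently of $L$.

Cut this interval into $O(j)$ pieces of length less than $1/j$, and color each $i$ by the piece containing its eigenvalue. Given $L'$, van der Waerden's theorem provides a monochromatic arithmetic progression of length $L'$, once $L$ is large enough. We obtain $L'$ modes $(m_i,n_i)$ of the same parity, with $n_i=n'+id$ for $0\leq i<L'$ and $1\leq d\leq Lp_2$. Their eigenvalues lie in an interval of length less than $1/j$.

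\subsection{Concentration}
Let $u$ be the normalized combination of these modes with coefficients proportional to $1/\rho_{m_i,n_i}$. These coefficients have size comparable to $L'^{-1/2}$.

Fix a small $\varrho>0$. Since $\eta\to1$, \eqref{e:rho} and \eqref{e:sonin} show that each $\varphi_{m_i,n_i}$ has mass $O(\sqrt\varrho)$ outside $\{\varrho<|x|<1-\varrho\}$, for large $\lambda$. By orthogonality in $y$, the same is true of $u$.

On $\{\varrho<|x|<1-\varrho\}$, the phase $S(|x|)$ of the $i$-th mode equals $S_0(x)+id\,S_1(x)+o(1)$. Here $S_0$ and $S_1$ are the values of $S(|x|)$ and $\partial_nS(|x|)$ at the parameters $(\lambda',n')$. Put $\mathcal D(\theta)=\sum_{0\leq l<L'}e^{il\theta}$. Lemma \ref{l:wkb} gives
\[
|u(x,y)|\leq C_\varrho L'^{-1/2}\sum_\pm\big|\mathcal D\big(d(y\pm S_1(x))\big)\big|+o(1).
\]
Let $U$ be the set of points of this region where $\dist(d(y\pm S_1(x)),2\pi\Z)<L'^{-1/2}$ for one of the two signs. It is open, its slices have measure at most $4L'^{-1/2}$, and
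\[
\|u\|^2_{L^2(M\setminus U)}\leq C\sqrt\varrho+C_\varrho L'^{-1/2}+o(1).
\]
We choose $\varrho$ small, then $L'$ and $L$ large, and finally let $\lambda\to\infty$. This shows that $\gamma(\lambda)\in\mathcal G_j$ for large $\lambda$, and completes the proof of Theorem \ref{t:meas}.

\end{document}
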